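\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Ep}{E_{p^\infty}}
\newcommand{\Fc}{F^{cyc}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\tS}{\widetilde{\Sel}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Euler characteristics of Selmer groups over division fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}

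Let $p$ be an odd prime, $F$ a number field, $E$ an elliptic curve over $F$ and $A$ a non-zero abelian variety over $F$. Put $F_\infty=F(A_{p^\infty})$ and $\Sigma=\Gal(F_\infty/F)$. The field $F_\infty$ contains $\mu_{p^\infty}$, and with it the cyclotomic $\ZZ_p$-extension $\Fc$ of $F$, whose Galois group we call $\Gamma$. To an algebraic extension $K$ of $F$ one attaches the Selmer group
\[
 \Sel(E/K)=\ker\Big(H^1(K,\Ep)\to\prod_w H^1(K_w,E)\Big)
\]
and its Pontryagin dual $\cC(E/K)$. If $G$ is a profinite group of finite $p$-cohomological dimension and $M$ is a discrete $p$-primary $G$-module, we write
\[
 \chi(G,M)=\prod_{i\geq 0}\big(\#H^i(G,M)\big)^{(-1)^i}
\]
provided that all these groups are finite, and we then say that $M$ has finite $G$-Euler characteristic. Our purpose is to give a short proof of the following theorem of Zerbes~\cite[Theorem 1.1]{Z04}. She states it for $p\geq 5$; the argument below also allows $p=3$.

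\begin{thm}\label{main}
Assume that
\begin{enumerate}
 \item[(i)] $\Sigma$ contains no element of order $p$;
 \item[(ii)] the reduction of $A$ and of $E$ is good and ordinary at every $v\mid p$;
 \item[(iii)] $\Sel(E/F)$ is finite;
 \item[(iv)] $\cC(E/F_\infty)$ is a torsion module over the Iwasawa algebra $\Lambda(\Sigma)$.
\end{enumerate}
Let $\fM$ be the set of primes of $F$ at which $A$ fails to have potentially good reduction. Then the $\Sigma$-Euler characteristic of $\Sel(E/F_\infty)$ is finite, and
\begin{equation}\label{formula}
 \chi(\Sigma,\Sel(E/F_\infty))=\chi(\Gamma,\Sel(E/\Fc))\times\prod_{v\in\fM}|L_v(E,1)|_p .
\end{equation}
\end{thm}

Here $L_v(E,s)$ is the Euler factor of $E$ at $v$, and $|p|_p=p^{-1}$. The closest earlier work is the following.

\begin{enumerate}
 \item Coates and Howson~\cite{CH} treated the case where $A=E$ has no complex multiplication. Coates, Schneider and Sujatha~\cite{CSS} gave a second proof, which descends from $F_\infty$ to $\Fc$ rather than to $F$.
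 \item The proof in~\cite{Z04} counts the kernels and cokernels of the restriction maps from $F$ to $F_\infty$, and compares the outcome with the formula of Perrin-Riou and Schneider for $\chi(\Gamma,\Sel(E/\Fc))$. It divides into cases, both locally and globally, according as $\Ep$ is or is not rational over the top field. These cases draw on the theorems of~\cite{CS99} and~\cite{CSW}, an induction over a local Galois group, Serre's open image theorem, Howson's rank computations and a theorem of Hachimori and Venjakob~\cite{HV}.
 \item The papers~\cite{Z09,Z11} carry the method of~\cite{CSS} over to more general extensions and to curves of positive rank. Their theorems assume the $\fM_H(\Sigma)$-conjecture, which is stronger than (iv). They still analyse the restriction maps, and they quote the surjectivity of the localisation map from the earlier work. See also Lim~\cite[\S\S3--4]{Lim}.
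\end{enumerate}

The proof given here has no control diagram for $F_\infty$. It computes neither side of~\eqref{formula}, so Tamagawa numbers and the formula of Perrin-Riou and Schneider play no part. It never asks whether $\Ep$ is rational over $F_\infty$ or whether $E$ has complex multiplication, and it uses no $p$-adic Hodge theory, open image theorem or rank computation. Two observations account for this. First, a slight enlargement of the Selmer group has the same cohomology groups over $F_\infty$ as over $\Fc$. Secondly, a single Frobenius element at a prime above $p$ gives the local finiteness at that prime, the global finiteness, and the finiteness needed to prove surjectivity.

The tools are not new. The enlarged group comes from a Selmer complex in the sense of Nekov\'a\v{r}~\cite{Nek}; Fukaya and Kato~\cite[\S4]{FK} use such complexes and their descent over non-commutative extensions. Killing Lie algebra cohomology by means of Frobenius eigenvalues is an idea of Serre~\cite{Se71}, developed in~\cite{CS99,CSW}, and the parity of weights appears in~\cite[Theorem 1.2]{Z09}. Proposition~\ref{surj} adapts the universal norm argument, going back to Perrin-Riou, which is used in~\cite[Theorem 7.2]{HV} when $\Ep(F_\infty)$ is finite.

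\paragraph{Notation.}
Hypotheses (i) and (ii) are in force throughout. \emph{From now on $K$ denotes either $\Fc$ or $F_\infty$}, and $G=\Gal(K/F)$. For each finite prime $v$ of $F$ we fix an embedding $\bar F\subset\bar F_v$. It determines a prime $w$ of $K$; we put $K_w=KF_v$ and $G_w=\Gal(K_w/F_v)\subset G$, and we write $\Fc_v=\Fc F_v$. The functor $\Ind_{G_w}^G$ is formed with continuous functions on $G$, so it is exact and right adjoint to restriction. For a Galois module $M$ and a field $L$, we write $M(L)$ for the elements of $M$ defined over $L$. We put $T_pM=\varprojlim M_{p^n}$ and $V_pM=T_pM\otimes\QQ_p$. Absolute values of algebraic numbers refer to a fixed complex embedding. Finally, a $\Lambda(G)$-module is called torsion if it is torsion over the domain $\Lambda(G_0)$, for an open pro-$p$ subgroup $G_0$ of $G$.

\subsection{Strategy}

Fix a finite set $S$ of finite primes of $F$ which includes those above $p$, those of bad reduction for $A$ or $E$, and at least one prime not above $p$. Let $F_S$ be the largest extension of $F$ unramified outside $S$ and infinity, and put $G_S(L)=\Gal(F_S/L)$. For $L\subset F_S$ finite over $F$, the group $\Sel(E/L)$ is the kernel of
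\[
 \lambda_S(L):H^1(G_S(L),\Ep)\to\bigoplus_{v\in S}J_v(L),\qquad J_v(L)=\bigoplus_{u\mid v}H^1(L_u,E)(p).
\]
In the limit we get a map $\lambda_S(K)$ with kernel $\Sel(E/K)$, whose local terms are $J_v(K)=\Ind_{G_w}^GH^1(K_w,E)(p)$. Writing $\tilde E_v$ for the reduction of $E$, define a quotient of $\Ep$ by
\[
 D_v=\tilde E_{v,p^\infty}\quad\text{if }v\mid p,\qquad D_v=\Ep\quad\text{if }v\nmid p.
\]
We shall construct an exact sequence of $G$-modules
\begin{equation}\label{four}
 0\to\Ep(K)\to\bigoplus_{v\in S}\Ind_{G_w}^G D_v(K_w)\to\tS(K)\to\Sel(E/K)\to 0
\end{equation}
such that the groups $H^i(G,\tS(K))$ are the same for both choices of $K$. The theorem then amounts to finding the Euler characteristics of the first two terms. Section~\ref{local} deals with the second term. Section~\ref{global} deals with the first, constructs~\eqref{four} and completes the proof. Section~\ref{example} gives an example.

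We use the textbook theory of abelian varieties and of Galois cohomology. In particular $\cd_pG_S(K)\leq 2$, and $\cd_p\Gal(\bar F_v/K_w)\leq 1$ because $p^\infty$ divides $[K_w:F_v]$; see~\cite{NSW}. Beyond this we quote four classical results.

\begin{enumerate}
 \item[(A)] (Lazard~\cite[V.2, especially V.2.4.10]{Laz}, Serre~\cite{Se65}.) Let $U$ be a compact $p$-adic Lie group with no element of order $p$, and $\mathfrak u$ its Lie algebra. Then $\cd_pU$ is finite, and the continuous cohomology of $U$ with values in a finitely generated $\ZZ_p$-module is finitely generated over $\ZZ_p$. For a continuous finite-dimensional $\QQ_p$-representation $W$, one has $H^i(U,W)\cong H^i(\mathfrak u,W)^U$.

 \item[(B)] (Kummer theory if $v\nmid p$; Coates and Greenberg~\cite[Propositions 4.3 and 4.8]{CG} if $v\mid p$.) The natural maps from $H^1(K_w,\Ep)$ to $H^1(K_w,E)(p)$ and to $H^1(K_w,D_v)$ are surjective and have the same kernel.

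 \item[(C)] (Cassels, Poitou and Tate; see~\cite[1.7]{CS00}.) For $L\subset F_S$ finite over $F$, let $R(E/L)$ be the inverse limit of the $p^n$-Selmer groups of $E$ over $L$, and $\widehat{R(E/L)}$ its Pontryagin dual. There is an exact sequence
 \[
  0\to\operatorname{coker}\lambda_S(L)\to\widehat{R(E/L)}\to H^2(G_S(L),\Ep)\to 0.
 \]
 As $L$ grows, restriction on the outer terms is compatible with the dual of corestriction on the middle one.

 \item[(D)] (Mazur~\cite{Maz}; see~\cite[Theorem 1.2]{Gr}.) The map $\Sel(E/F)\to\Sel(E/\Fc)^\Gamma$ has finite kernel and cokernel. Hence, by the structure theory of $\Lambda(\Gamma)$-modules, (iii) implies that $\cC(E/\Fc)$ is torsion and that $\Sel(E/\Fc)$ has finite $\Gamma$-Euler characteristic.
\end{enumerate}

\section{Local Results}\label{local}

\subsection{Primes dividing $p$}

\begin{prop}\label{atp}
If $v\mid p$, then $D_v(K_w)$ has finite $G_w$-Euler characteristic, equal to $1$.
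\end{prop}

We deduce this from two lemmas. The second is stated so as to apply to global Galois groups as well.

\begin{lem}\label{frob}
Let $v\mid p$. There exist $\phi_v\in\Gal(\bar F_v/F_v(\mu_{p^\infty}))$ and $q>1$ such that every eigenvalue of $\phi_v$ on $V_pA$ or on $V_pE$ is an algebraic number of absolute value $q^{1/2}$ or $q^{-1/2}$.
\end{lem}

\begin{proof}
Since $\QQ_p(\mu_{p^\infty})$ is totally ramified over $\QQ_p$, the residue field of $F_v(\mu_{p^\infty})$ is finite. Let $q$ be its order, and let $\phi_v$ be any lift to $\Gal(\bar F_v/F_v(\mu_{p^\infty}))$ of the automorphism $x\mapsto x^q$.

Let $B$ be $A$ or $E$, let $B^t$ be its dual, and denote reduction by a tilde. As $B$ is ordinary, the connected part of its $p$-divisible group is Cartier dual to the \'etale quotient of that of $B^t$. This gives an exact sequence of $\Gal(\bar F_v/F_v)$-modules
\[
 0\to\Hom(V_p\tilde B^t,\QQ_p(1))\to V_pB\to V_p\tilde B\to 0.
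\]
On $V_p\tilde B$ and $V_p\tilde B^t$, the element $\phi_v$ acts as the Frobenius endomorphism of an abelian variety over $\mathbb F_q$. By Weil's theorem, this endomorphism satisfies a polynomial over $\ZZ$ whose roots all have absolute value $q^{1/2}$. On $\QQ_p(1)$, the element $\phi_v$ acts trivially.
\end{proof}

\begin{lem}\label{finite}
Let $\cG$ be a closed subgroup of $\Gal(\bar F/F)$ which contains a positive power of $\phi_v$ for some $v\mid p$. Let $U$ be the image and $N$ the kernel of $\cG\to\Sigma$, and let $D$ be a quotient of the $\cG$-module $\Ep$. Then $H^i(U,D^N)$ is finite for all $i\geq 0$.
\end{lem}

\begin{proof}
Raising $\phi_v$ and $q$ to the same power, we may suppose that $\phi_v\in\cG$. Put $T=T_p(D^N)$ and $W=V_p(D^N)$. Then $W$ is a representation of $U$, and as a $\cG$-module it is a subquotient of $V_pE$. The Lie algebra $\mathfrak u$ of $U$ is a subspace of $\End(V_pA)$, on which $\phi_v$ acts by conjugation. Each eigenvalue of $\phi_v$ on $\Hom(\bigwedge^i\mathfrak u,W)$ therefore has the form
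\[
 \beta\cdot\frac{\alpha_1}{\alpha_1'}\cdots\frac{\alpha_i}{\alpha_i'},
\]
where $\beta$ is an eigenvalue on $V_pE$ and the $\alpha_j,\alpha_j'$ are eigenvalues on $V_pA$. This is a product of an odd number of factors of absolute value $q^{\pm1/2}$, so it is not $1$. Thus $\phi_v$ fixes no non-zero vector in the subquotient $H^i(\mathfrak u,W)$, and (A) gives $H^i(U,W)=0$ for all $i$.

It follows that the torsion group $H^i(U,W/T)$ is isomorphic to the finitely generated $\ZZ_p$-module $H^{i+1}(U,T)$, and so is finite. Finally, $W/T$ is the maximal divisible subgroup of $D^N$. It has finite index, and finite modules have finite cohomology by (A).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{atp}]
Put $H=\Gal(K_w/\Fc_v)$ and $M_i=H^i(H,D_v(K_w))$. If $K=F_\infty$, all the $M_i$ are finite, by Lemma~\ref{finite} with $\cG=\Gal(\bar F_v/\Fc_v)$. If $K=\Fc$, then $M_0=D_v(\Fc_v)$ is the same group as before, and the other $M_i$ vanish. In both cases $M_i=0$ for large $i$. Since $G_w/H\cong\ZZ_p$, the Hochschild--Serre spectral sequence reduces to exact sequences
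\[
 0\to H^1(G_w/H,M_{i-1})\to H^i(G_w,D_v(K_w))\to H^0(G_w/H,M_i)\to 0,
\]
where $M_{-1}=0$. The groups $H^0(G_w/H,M_i)$ and $H^1(G_w/H,M_i)$ are the kernel and cokernel of an endomorphism of the finite group $M_i$. They have equal order, so they cancel in the alternating product.
\end{proof}

\subsection{Primes not dividing $p$}

\begin{prop}\label{awayp}
If $v\nmid p$, then $\Ep(K_w)$ has finite $G_w$-Euler characteristic, and
\[
 \chi(G_w,\Ep(K_w))=
 \begin{cases}
  1&\text{if $K=F_\infty$ and $v\in\fM$,}\\
  |L_v(E,1)|_p&\text{otherwise.}
 \end{cases}
\]
\end{prop}

\begin{proof}
We use three times the fact that, for $p$-primary modules, inflation across a normal subgroup of order prime to $p$ is an isomorphism. Let $I$ be the inertia subgroup of $\Gal(\bar F_v/F_v)$, let $f$ be a geometric Frobenius, and let $k_v$ be the residue field.

Suppose first that $K=\Fc$. Since $\Fc_v$ is the unramified $\ZZ_p$-extension of $F_v$, the groups in question are the $H^i(\hat\ZZ,\Ep^I)$, namely the kernel and cokernel of $1-f$ on $\Ep^I$. By the definition of the Euler factor,
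\[
 \det\big(1-f\mid (V_pE)^I\big)=L_v(E,1)^{-1}=\#\tilde E_v^{\,ns}(k_v)/\#k_v\neq 0,
\]
where $\tilde E_v^{\,ns}$ is the non-singular part of the reduction. So the kernel and cokernel are finite, and the ratio of their orders is the $p$-part of this determinant, which is $|L_v(E,1)|_p$.

Now let $K=F_\infty$. A Sylow pro-$p$ subgroup $P$ of $I$ is isomorphic to $\ZZ_p$, and it is also a Sylow subgroup of $\Gal(\bar F_v/\Fc_v)$. By (i), the map $P\to\Sigma$ is either trivial or injective. Its image has finite index in the image of $I$, because $\Sigma$ has an open pro-$p$ subgroup. By the N\'eron--Ogg--Shafarevich criterion~\cite[Theorem 2]{ST}, the image of $I$ is finite exactly when $v\notin\fM$.

If $v\notin\fM$, then $P$ maps trivially. So $\Gal(\Fiw/\Fc_v)$ has order prime to $p$, and the cohomology is the same as for $K=\Fc$.

If $v\in\fM$, then $P$ meets the normal subgroup $\Gal(\bar F_v/\Fiw)$ trivially. That subgroup therefore has order prime to $p$, and the groups in question are the $H^i(F_v,\Ep)$. Now $E(F_v)$ has an open pro-$\ell$ subgroup for a prime $\ell\neq p$, so $H^0(F_v,\Ep)$ is finite and isomorphic to $\varprojlim E(F_v)/p^n$. By Tate's local duality, $H^1(F_v,\Ep)=H^1(F_v,E)(p)$ is dual to this group, while $H^2(F_v,\Ep)$ is dual to $H^0(F_v,T_pE)=0$. The higher groups vanish, so the Euler characteristic is $1$.
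\end{proof}

\section{Global Calculations}\label{global}

\subsection{Cohomology of the torsion points}

\begin{prop}\label{torsion}
The module $\Ep(K)$ has finite $G$-Euler characteristic, equal to $1$. Moreover, for every finite extension $L$ of $F$ in $K$, both $\Ep(L^{cyc})$ and the kernel of $H^1(L,\Ep)\to H^1(K,\Ep)$ are finite.
\end{prop}

\begin{proof}
Choose $v\mid p$. The element $\phi_v$ fixes $\Fc$, so a positive power of it fixes $L^{cyc}=L\Fc$. We apply Lemma~\ref{finite} with $D=\Ep$.

Taking $\cG=\Gal(\bar F/\Fc)$, we find that all the $H^i(\Gal(F_\infty/\Fc),\Ep(F_\infty))$ are finite. The first assertion follows exactly as in the proof of Proposition~\ref{atp}, with $H=\Gal(K/\Fc)$. Taking $\cG=\Gal(\bar F/L^{cyc})$ and $i=0$ shows that $\Ep(L^{cyc})$ is finite. Taking $\cG=\Gal(\bar F/L)$ and $i=1$ shows that $H^1(L,\Ep)\to H^1(F_\infty,\Ep)$ has finite kernel, and this map factors through $H^1(K,\Ep)$.
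\end{proof}

The finiteness of $\Ep(L^{cyc})$ is of course a special case of Imai's theorem~\cite{Im}.

\subsection{Comparison of the Euler characteristics}

Consider the following condition on $K$:
\begin{enumerate}
 \item[(S)] $\lambda_S(K)$ is surjective and $H^2(G_S(K),\Ep)=0$.
\end{enumerate}
We prove in Proposition~\ref{surj}, independently of this subsection, that (S) holds whenever $\cC(E/K)$ is torsion.

\begin{prop}\label{descent}
If $\Fc$ and $F_\infty$ both satisfy {\rm (S)}, then there are discrete modules $\tS(K)$, fitting into exact sequences~\eqref{four}, such that
\[
 H^i(\Sigma,\tS(F_\infty))\cong H^i(\Gamma,\tS(\Fc))\qquad\text{for all }i\geq 0.
\]
\end{prop}

\begin{proof}
Choose an injective resolution $Q^\bullet$ of $\Ep$ in the category of discrete $G_S(F)$-modules. For each $v\in S$, choose an injective resolution $Q_v^\bullet$ of $D_v$ in the category of discrete $\Gal(\bar F_v/F_v)$-modules, and extend $\Ep\to D_v$ to a $\Gal(\bar F_v/F_v)$-equivariant map $Q^\bullet\to Q_v^\bullet$. These choices do not involve $K$. Taking invariants and using the adjunction for $\Ind$, form the complex of $G$-modules
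\[
 C_K=\Cone\Big(Q^\bullet(K)\to\bigoplus_{v\in S}\Ind_{G_w}^GQ_v^\bullet(K_w)\Big)[-1].
\]
Its terms are injective $G$-modules, since both $\Ind$ and the functor of invariants under a closed normal subgroup have exact left adjoints. Its complex of $G$-invariants is
\[
 C_F=\Cone\Big(Q^\bullet(F)\to\bigoplus_{v\in S}Q_v^\bullet(F_v)\Big)[-1],
\]
which is the same for both choices of $K$.

Injective discrete modules are acyclic for closed subgroups, so the long exact sequence of the cone reads
\[
 \dots\to H^j(C_K)\to H^j(G_S(K),\Ep)\xrightarrow{\ r_j\ }\bigoplus_{v\in S}\Ind_{G_w}^GH^j(K_w,D_v)\to H^{j+1}(C_K)\to\cdots
\]
The map $r_0$ is injective, because $D_v=\Ep$ for at least one $v\in S$. By (B), the map $r_1$ is identified with $\lambda_S(K)$; it has kernel $\Sel(E/K)$, and it is surjective by (S). For $j\geq 2$ the source and target of $r_j$ vanish, by (S) and the bounds on cohomological dimension.

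Hence $C_K$ has cohomology in degree $1$ only, and $\tS(K):=H^1(C_K)$ fits into~\eqref{four}. Being a bounded below complex of injectives, $C_K$ computes the $G$-cohomology of this module, with a shift by one:
\[
 H^i(G,\tS(K))\cong H^{i+1}\big((C_K)^G\big)=H^{i+1}(C_F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (iv), (D) and Proposition~\ref{surj}, both fields satisfy (S). Shapiro's lemma and Propositions~\ref{atp}, \ref{awayp} and~\ref{torsion} show that the first two terms of~\eqref{four} have finite Euler characteristic, and give its value. So $\tS(K)$ has finite Euler characteristic if and only if $\Sel(E/K)$ does. This is the case for $K=\Fc$ by (D), and therefore for $K=F_\infty$ by Proposition~\ref{descent}. Let $S'$ be the set of primes in $S$ not dividing $p$, so that $\fM\subset S'$. Multiplicativity in~\eqref{four} gives
\begin{align*}
 \chi(\Gamma,\tS(\Fc))&=\chi(\Gamma,\Sel(E/\Fc))\times\prod_{v\in S'}|L_v(E,1)|_p,\\
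 \chi(\Sigma,\tS(F_\infty))&=\chi(\Sigma,\Sel(E/F_\infty))\times\prod_{v\in S'\setminus\fM}|L_v(E,1)|_p.
\end{align*}
The left-hand sides are equal by Proposition~\ref{descent}, and~\eqref{formula} follows.
\end{proof}

\subsection{Surjectivity of $\lambda_S(K)$}

\begin{prop}\label{surj}
If $\cC(E/K)$ is $\Lambda(G)$-torsion, then $K$ satisfies {\rm (S)}.
\end{prop}

\begin{proof}
Let $L$ run over the finite Galois extensions of $F$ in $K$. On passing to the direct limit in (C), we see that it suffices to prove $\varprojlim_LR(E/L)=0$. So let $(s_L)$, with $s_L\in R(E/L)$, be a family compatible under corestriction.

Put $X=\cC(E/K)$, and let $h_L$ be the image of $s_L$ under
\[
 R(E/L)\to T_p\Sel(E/L)\to T_p\Sel(E/K)=\Hom_{cts}(X,\ZZ_p).
\]
The kernel of $H^1(L,E_{p^n})\to H^1(L,\Ep)$ is $\Ep(L)/p^n$, so the first arrow has kernel $\Ep(L)$. The second arrow is injective by Proposition~\ref{torsion}, since $T_p$ is left exact and kills finite groups.

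Each $h_L$ is fixed by $\Gal(K/L)$. For $L\subset L'$ we have $h_L=\sum_{\sigma\in\Gal(L'/L)}\sigma h_{L'}$, because corestriction followed by restriction is the trace. Consequently
\[
 x\mapsto\Big(\sum_{g\in\Gal(L/F)}h_L(g^{-1}x)\,g\Big)_L
\]
is a well-defined map $X\to\varprojlim_L\ZZ_p[\Gal(L/F)]=\Lambda(G)$. It is continuous and $G$-equivariant, hence $\Lambda(G)$-linear. Since $X$ is torsion over the domain $\Lambda(G_0)$ and $\Lambda(G)$ is free over it, this map is zero. So every $h_L$ is zero, which means that $s_L\in\Ep(L)$ for all $L$. On these groups corestriction is the trace.

Now fix $L$, and let $L_n\subset K$ be the layers of $L^{cyc}/L$. By Proposition~\ref{torsion}, the group $\Ep(L^{cyc})$ is finite, so it equals $\Ep(L_m)$ for some $m$. For $n\geq m$, the trace from $L_n$ to $L_m$ acts on this group as multiplication by $p^{n-m}$, which is zero for large $n$. Thus $s_{L_m}=0$, and hence $s_L=0$.
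\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{A Numerical Example}\label{example}

To illustrate the local factors we revisit a curve from~\cite[\S5]{Z04}. Take $p=7$, $F=\QQ(\mu_7)$ and
\[
 A=E:\ y^2+xy=x^3-x-1.
\]
According to the results collected there, (i)--(iv) hold and $\Sel(E/\Fc)=0$. The set $\fM$ consists of the two primes above $2$ and the prime above $3$, and the reduction at each is split multiplicative. Thus $(V_7E)^I=\QQ_7(1)$ at these primes, and $|L_v(E,1)|_7$ is the $7$-part of $\#k_v-1$. The values of $\#k_v-1$ are $7$, $7$ and $728=2^3\cdot7\cdot13$. By Proposition~\ref{awayp}, each of the three local Euler characteristics drops from $7$ to $1$ on passing from $\Fc$ to $F_\infty$, while that of $\tS$ is unchanged. Hence
\[
 \chi(\Sigma,\Sel(E/F_\infty))=7^3,
\]
in agreement with~\cite{Z04}.

\end{document}
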